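\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sub}{\subseteq}

\title[Attracting Sets in Quiver Moduli]{A Short Proof of the Normal Form for Attracting Sets in Quiver Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

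\begin{document}

\begin{abstract}
Boos and Franzen showed that the attractor of a $\G_m$-fixed point of a smooth projective quiver moduli space is parametrized by an explicit affine subspace of the representation space. We deduce this directly from the weight decomposition of the tangent space, by counting generators of a graded algebra. The proof does not use Bia{\l}ynicki-Birula's theorem. It also applies to quivers with oriented cycles and to dimension vectors which are not coprime.
\end{abstract}

\maketitle

\section{Introduction}

The indecomposable representations of a wild quiver are too numerous to be listed, but large families of them can still be brought into normal form. One source of such families is King's moduli space of stable representations \cite{King:94}. A torus acts on it by rescaling the arrows, and Weist identifies the fixed points in \cite{Weist:13} with representations of a covering quiver. If the moduli space is smooth and projective and the torus has rank one, then a theorem of Bia{\l}ynicki-Birula \cite{BB:73} says that the points attracted by a given fixed point form an affine space. To obtain a normal form, one has to lift this affine space to a family of tuples of matrices. Kinser and Weist study this lifting problem in \cite{KW:19}.

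Boos and Franzen solve it in \cite{BF:20}. They first express the weight spaces of the tangent space at a fixed point $[M]$ as $\Ext$-groups of the covering quiver. Then they take any graded complement $R'$ to the orbit directions within the positive part of the representation space, and show that $M+R'$ maps isomorphically onto the attractor of $[M]$. This takes three steps. The points of the attractor are characterized by filtrations, using a consequence of the Hilbert--Mumford criterion from \cite{KW:19}. The attractor is then presented as the base of a principal bundle for a unipotent group. Finally, block matrix equations for the action of this group are solved degree by degree, and the inverse morphism is glued from local sections of the bundle.

In this paper we show that all three steps can be omitted. The map from $M+R'$ to the attractor is equivariant, and its differential at $M$ is bijective. The coordinate ring of the attractor is positively graded. Hence it is generated by $\dim R'$ elements and surjects onto the polynomial ring $k[R']$, which forces the two rings to be isomorphic. This argument is Proposition \ref{p:crit}, and it gives the normal form, Theorem \ref{t:att}. It uses only the basic facts on the moduli space which are also the starting point of \cite{BF:20}, and it does not need the hypotheses made there that the quiver be acyclic and the dimension vector coprime. The filtration criterion and the triviality of the unipotent bundle become corollaries. We also prove the result on weight spaces, Theorem \ref{t:wtsp}; here our argument is just a condensed form of the original one.

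The underlying technique is familiar from Slodowy slices \cite{Slodowy:80}. Gan and Ginzburg show in the proof of \cite[Lem.\ 2.1]{GG:02} that an equivariant morphism between smooth affine varieties with contracting actions is an isomorphism if its differential at the fixed point is. We apply this idea to the map into the moduli space itself, in a form which does not require knowing beforehand that the attractor is smooth. Further related work is discussed in Remarks \ref{r:crit} and \ref{r:att}.

The paper is arranged as follows. Sections \ref{s:moduli} and \ref{s:torus} fix the notation for quiver moduli and torus actions. Section \ref{s:crit} contains the criterion for a morphism to parametrize an attractor. The two theorems are proved in sections \ref{s:wtsp} and \ref{s:att}, and section \ref{s:appl} treats an example with oriented cycles.

\section{Moduli of Stable Representations}\label{s:moduli}

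We work over an algebraically closed field $k$ of any characteristic. Varieties may be reducible, and locally closed subsets carry the reduced structure.

Let $Q$ be a quiver with vertex set $Q_0$ and with finitely many arrows between any two vertices. Let $d \neq 0$ be a dimension vector of finite support. Choose vector spaces $V_i$ of dimension $d_i$ and put
$$
	R = \bigoplus_{a: i \to j} \Hom(V_i,V_j), \qquad G = \prod_{i \in Q_0} \GL(V_i), \qquad \g = \bigoplus_{i \in Q_0} \End(V_i).
$$
The group $G$ acts on $R$ by $g \cdot M = (g_jM_ag_i^{-1})_{a: i \to j}$. The derivative of the orbit map of $M$ sends $u \in \g$ to $[u,M] := (u_jM_a - M_au_i)_{a: i \to j}$.

Fix $\theta \in \Z^{Q_0}$. A representation $M$ is stable if all its proper non-zero subrepresentations have smaller slope, the slope of $M$ being $\sum_i \theta_i \dim M_i/\sum_i \dim M_i$. We use the following standard facts.

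\begin{enumerate}
	\item The stable representations form an open subset $R^{\st} \sub R$, which has a geometric quotient $\pi: R^{\st} \to X = M^{\theta-\st}(Q,d)$, $M \mapsto [M]$. The variety $X$ is open in the semi-stable moduli space $\overline{X} = \Proj \bigoplus_{m \geq 0} A_m$. Here $A_m \sub k[R]$ is the space of semi-invariants for the $m$-th power of a character of $G$ determined by $\theta$. See \cite{King:94} and \cite[Sect.\ 3]{Reineke:08}.
	\item Stable representations have only scalar endomorphisms, and $\pi$ is a principal bundle for the group $G/\G_m$; see \cite[Prop.\ 0.9, Cor.\ 2.5]{GIT:94} and \cite[Sect.\ 2]{BF:20}. So for $M \in R^{\st}$ we have an exact sequence
	\begin{equation}\label{e:tangent}
		0 \to k \cdot \mathrm{id} \to \g \xrightarrow{[-,M]} R \xrightarrow{d_M\pi} T_{[M]}X \to 0.
	\end{equation}
	\item For finite-dimensional representations $N$ and $N'$ of any quiver, $\Ext^1(N,N')$ is the cokernel of the map
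	$$
		\phi_{N,N'}: \bigoplus_i \Hom(N_i,N'_i) \to \bigoplus_{a: i \to j} \Hom(N_i,N'_j), \quad u \mapsto (u_jN_a - N'_au_i)_a;
	$$
	see \cite{Ringel:76}. The Euler form, evaluated on the dimension vectors of $N$ and $N'$, is by definition the dimension of the source of $\phi_{N,N'}$ minus that of the target.
\end{enumerate}

\section{Torus Actions and Gradings}\label{s:torus}

Let $T = \G_m^n$ and choose a character $w_a \in \Z^n$ for each arrow. The action $t.M = (w_a(t)M_a)_a$ on $R$ commutes with $G$ and preserves stability, so $T$ acts on $X$ and on $\overline{X}$.

\begin{lem}\label{l:affine}
	The variety $\overline{X}$ is covered by $T$-invariant affine open subsets.
\end{lem}

\begin{proof}
	Each $A_m$ is a $T$-submodule of $k[R]$, so it is spanned by eigenvectors. Take the sets $\{\sigma \neq 0\}$ for all eigenvectors $\sigma \in A_m$ with $m > 0$.
\end{proof}

The covering quiver $Q(w)$ has vertices $(i,\xi) \in Q_0 \times \Z^n$ and an arrow $(i,\xi) \to (j,\xi+w_a)$ for each $a: i \to j$ and each $\xi$. Its representations and dimension vectors can be shifted by $\chi \in \Z^n$, according to the rule $s_\chi(N)_{i,\xi} = N_{i,\xi+\chi}$. A lift of $M \in R$ is a collection of gradings $V_i = \bigoplus_\xi V_{i,\xi}$ such that
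$$
	M_a(V_{i,\xi}) \sub V_{j,\xi+w_a}
$$
for all $a: i \to j$. We view it as a representation $N$ of $Q(w)$ with $N_{i,\xi} = V_{i,\xi}$.

If $[M] \in X^T$, then $M$ has a lift, by an argument of Weist \cite{Weist:13}. Namely, as $\pi$ is a principal bundle, the equation $t.M = \rho(t) \cdot M$ defines a homomorphism $T \to G/\G_m$. It comes from a homomorphism $\rho: T \to G$, since extensions of tori split, and we take the weight spaces of $\rho$.

Now fix $[M] \in X^T$ and any lift $N$ of $M$. Let $\rho(t) \in G$ act on $V_{i,\xi}$ by the scalar $\xi(t)$. We define linear actions of $T$ on $R$ and on $\g$ by
$$
	t * L = \rho(t)^{-1} \cdot (t.L), \qquad t * u = \rho(t)^{-1}u\rho(t).
$$
Their weight spaces are
$$
	R_\chi = \bigoplus_{a: i \to j} \bigoplus_\xi \Hom(V_{i,\xi},V_{j,\xi+w_a-\chi}), \qquad
	\g_\chi = \bigoplus_{i} \bigoplus_\xi \Hom(V_{i,\xi},V_{i,\xi-\chi}).
$$
The new action on $R$ differs from the old one by base changes. It therefore preserves $R^{\st}$, and we have
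\begin{equation}\label{e:twist}
	t * M = M, \qquad \pi(t * L) = t.\pi(L) \quad \text{for } L \in R^{\st}.
\end{equation}

\section{Parametrizations of Attractors}\label{s:crit}

Let $Z$ be a $\G_m$-variety and $z$ a fixed point. The attractor $\Att^+(z)$ consists of the points $y$ with $\lim_{t \to 0} t.y = z$. This means that $t \mapsto t.y$ extends to a morphism $\A^1 \to Z$ which sends $0$ to $z$. The image of such a morphism lies in every invariant open neighborhood of $z$. So the attractor does not change if we replace $Z$ by such a neighborhood. For a $\G_m$-module $E$ we write $E_+$ for the sum of its weight spaces of positive weight.

\begin{prop}\label{p:crit}
	Suppose that $z$ has an invariant affine open neighborhood. Let $S$ be a finite-dimensional $\G_m$-module with positive weights, and let $f: S \to Z$ be an equivariant morphism with $f(0) = z$. If $d_0f$ maps $S$ bijectively onto $(T_zZ)_+$, then $\Att^+(z)$ is locally closed and $f: S \to \Att^+(z)$ is an isomorphism of varieties.
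\end{prop}

\begin{proof}
	We may assume that $Z$ is affine. We grade $k[Z]$ by saying that $h$ has degree $m$ if $h(t.y) = t^mh(y)$, and likewise $k[S]$. The ideal $\mathfrak{m}$ of $z$ is homogeneous. A point $y$ belongs to $Y := \Att^+(z)$ if and only if $h(t.y) \in tk[t]$ for all homogeneous $h \in \mathfrak{m}$. This holds automatically if $\deg h > 0$, and it means $h(y) = 0$ if $\deg h \leq 0$. Thus $Y$ is closed and invariant, and its coordinate ring is
	$$
		B = k \oplus B_+,
	$$
	where $B_+$, the ideal of $z$, lives in positive degrees.

	It follows that $T_zY = (B_+/B_+^2)^*$ has positive weights, so $T_zY \sub (T_zZ)_+$. Every point of $S$ is attracted by $0$, so $f$ maps $S$ into $Y$. Therefore $(T_zZ)_+ = d_0f(S) \sub T_zY$, and $d_0f: S \to T_zY$ is bijective.

	Choose homogeneous elements $b_1,\ldots,b_r \in B_+$ which represent a basis of $B_+/B_+^2$; then $r = \dim S$. They generate the algebra $B$ by induction on the degree, because a homogeneous element of $B_+$ is a linear combination of the $b_i$ and of products of elements of smaller degree. As $d_0f$ is bijective, the homogeneous elements $f^*b_i$ represent a basis of $k[S]_+/k[S]_+^2$. So they generate $k[S]$, for the same reason. In
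	$$
		k[X_1,\ldots,X_r] \xrightarrow{X_i \mapsto b_i} B \xrightarrow{f^*} k[S]
	$$
	the first map and the composition are hence surjective. A surjection between two polynomial rings in $r$ variables is injective. We conclude that $f^*$ is bijective.
\end{proof}

\begin{rem}\label{r:crit}
	The ingredients of this proof are known. For the equations of attractors in affine schemes and for their tangent spaces see Drinfeld \cite[Sect.\ 1.3, 1.4]{Drinfeld:13}. The last paragraph is an application of the graded Nakayama lemma and is a variant of the criterion of Gan and Ginzburg. For self-maps of a vector space, that criterion is also used by Vezzosi and Vistoli \cite[Sect.\ 5]{VV:03}, together with Bia{\l}ynicki-Birula's theorem. Related statements on attractors and \'etale morphisms can be found in \cite[Lem.\ 1.11]{Richarz:16} and \cite{JS:18}.
\end{rem}

\section{Weight Spaces of the Tangent Space}\label{s:wtsp}

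We return to the fixed point $[M]$ and the lift $N$ of section \ref{s:torus}. By \eqref{e:twist}, the map $d_M\pi$ is equivariant. Moreover $[\g_\chi,M] \sub R_\chi$. So \eqref{e:tangent} is a sequence of graded vector spaces, and in degree $\chi$ it gives an exact sequence
\begin{equation}\label{e:graded}
	\g_\chi \xrightarrow{[-,M]} R_\chi \xrightarrow{d_M\pi} (T_{[M]}X)_\chi \to 0.
\end{equation}
The kernel of the first map is $k \cdot \mathrm{id}$ for $\chi = 0$ and is zero otherwise. By the formulas for $\g_\chi$ and $R_\chi$, this map is $\phi_{N,s_{-\chi}(N)}$ for the quiver $Q(w)$. Taking the cokernel and counting dimensions, we have proved the first result of Boos and Franzen.

\begin{thm}[{\cite[Sect.\ 6]{BF:20}}]\label{t:wtsp}
	For $[M] \in X^T$, a lift $N$ of $M$ with dimension vector $\beta$, and a character $\chi$ of $T$, we have
	$$
		(T_{[M]}X)_\chi \cong \Ext^1_{Q(w)}(N,s_{-\chi}(N)), \qquad
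		\dim (T_{[M]}X)_\chi = \delta_{\chi,0} - \langle \beta,s_{-\chi}(\beta) \rangle_{Q(w)}.
	$$
\end{thm}

\section{Attractors for Rank 1 Tori}\label{s:att}

Now let $T = \G_m$, acting by arbitrary weights $w_a \in \Z$. We impose no further conditions on $Q$, $d$, or $\theta$.

\begin{thm}\label{t:att}
	Let $[M] \in X^{\G_m}$ and fix a lift of $M$. For each $m > 0$ choose a subspace $R'_m$ with $R_m = [\g_m,M] \oplus R'_m$, and put $R' = \bigoplus_{m > 0} R'_m$. Then all representations in $M + R_+$ are stable, the attractor of $[M]$ is locally closed in $X$, and $\pi$ restricts to an isomorphism of varieties
	$$
		M + R' \xrightarrow{\ \sim\ } \Att^+([M]).
	$$
\end{thm}

\begin{proof}
	The set $M + R_+$ is the attractor of $M$ for the action $*$ on $R$, so it lies in the invariant open neighborhood $R^{\st}$ of $M$. Hence we have a morphism
	$$
		f: R' \to X \sub \overline{X}, \quad x \mapsto [M+x],
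	$$
	which is equivariant by \eqref{e:twist}. Its differential at $0$ is the restriction of $d_M\pi$ to $R'$, and by \eqref{e:graded} this is a bijection onto $(T_{[M]}X)_+$. By Lemma \ref{l:affine} we may apply Proposition \ref{p:crit} with $Z = \overline{X}$. As $X$ is open and invariant in $\overline{X}$, the attractors of $[M]$ in $X$ and in $\overline{X}$ coincide.
\end{proof}

\begin{rem}\label{r:att}
	For $Q$ acyclic and $d$ $\theta$-coprime, this is the theorem of \cite[Sect.\ 7]{BF:20}. Our $\g_m$, $R_m$, and $M+R_+$ are denoted there by $\mathfrak{u}_{F_*,m}$, $R_{F_*,m}$, and $R_{F_*}(M)$. Over the complex numbers, analogous slices are constructed analytically by Collier and Wentworth \cite{CW:19} for Higgs bundles, and by Chatzimarkou and Dimakis \cite{CD:26} for Nakajima quiver varieties. Equivariance is used in that setting as well to pass from local to global statements.
\end{rem}

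We now recover the intermediate results of \cite[Sect.\ 7]{BF:20}, keeping the notation of the theorem. The space $\g_+$ is closed under composition and consists of nilpotent elements, so $U = 1 + \g_+$ is a unipotent subgroup of $G$.

\begin{cor}\label{c:bundle}
	The action map $U \times (M+R') \to M + R_+$ is an isomorphism. Hence $\pi: M + R_+ \to \Att^+([M])$ is a trivial principal $U$-bundle.
\end{cor}

\begin{proof}
	We argue as in \cite[Lem.\ 2.1]{GG:02}. The morphism $\g_+ \oplus R' \to R$ given by $(u,x) \mapsto (1+u) \cdot (M+x)$ is equivariant for $*$. Its differential at $0$ is $(u,x) \mapsto [u,M] + x$. This is a bijection onto $R_+$, because $[-,M]$ is injective on $\g_+$. Proposition \ref{p:crit} with $Z = R$ gives the first claim, and Theorem \ref{t:att} then gives the second.
\end{proof}

Following \cite{BF:20}, a $w$-twisted filtration of $L \in R$ consists of increasing filtrations $(F_{i,\xi})_{\xi \in \Z}$, running from $0$ to $V_i$, with $L_a(F_{i,\xi}) \sub F_{j,\xi+w_a}$ for all $a: i \to j$. The associated graded spaces form a representation $\gr L$ of $Q$. The next statement goes back to \cite[Thm.\ 5.15]{KW:19}.

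\begin{cor}
	A point $[L] \in X$ is attracted by $[M]$ if and only if $L$ has a $w$-twisted filtration with $\gr L \cong M$.
\end{cor}

\begin{proof}
	If $[L] \in \Att^+([M])$, then by Theorem \ref{t:att} we may assume $L \in M+R'$, and we take $F_{i,\xi} = \bigoplus_{\eta \leq \xi} V_{i,\eta}$. Conversely, split a given filtration, and define $*$ by the resulting gradings of the $V_i$. Then $L = M' + x$, where $M' \cong \gr L \cong M$ has weight zero and $x$ has positive weights. So $t.[L] = [M' + t*x]$ tends to $[M'] = [M]$.
\end{proof}

\section{Application to Pairs of Matrices}\label{s:appl}

Let $Q$ have one vertex and two loops, and let $d \geq 2$ and $\theta = 0$. Then $Q$ is not acyclic and $d$ is not coprime. The variety $X$ parametrizes irreducible pairs of $d \times d$-matrices up to conjugation. Let $\G_m$ act by the weights $1$ and $1-d$. Writing $E_{p,q}$ for the matrix units, consider
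$$
	M = (E_{2,1} + E_{3,2} + \ldots + E_{d,d-1},\ E_{1,d}).
$$
A non-zero subrepresentation contains the basis vector $e_d$, hence $e_1$, hence every $e_p$. So $M$ is stable. Placing $e_p$ in degree $p$ defines a lift, and $[M]$ is a fixed point.

The entry $(p,q)$ has weight $1+q-p$ in the first matrix and weight $1-d+q-p \leq 0$ in the second. So for $m > 0$ the space $R_m$ is the $(m-1)$-st superdiagonal of the first matrix. The space $\g_m$ is spanned by the $E_{p,p+m}$, and
$$
	[E_{p,p+m},M] = (E_{p,p+m-1} - E_{p+1,p+m},\ 0).
$$
Thus $[\g_m,M]$ consists of the elements of $R_m$ whose entries sum to zero, and we may take for $R'$ the last column of the first matrix. Theorem \ref{t:att} shows that $\Att^+([M]) \cong \A^d$, and that each of its points has a unique representative $(C,E_{1,d})$ in which $C$ is a companion matrix. In this example, Corollary \ref{c:bundle} is the $\mathfrak{gl}_d$ version of Kostant's decomposition \cite[Thm.\ 1.2]{Kostant:78}.

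\end{document}
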